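\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\ints}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{\mathfrak Z}
\newcommand{\Sk}{\mathcal S}
\newcommand{\Co}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\ve}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\dc}[1]{\Sigma(#1)}
\newcommand{\hc}{HC_0^{ab}}

\title[Skein modules via a quantized cord ring]{Skein modules of branched double-covers via a quantized cord ring}
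\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deform Ng's abelian cord ring of a link $K$ to a module over $\ints[A^{\pm1}]$. His map to the $\SL_2\C$ character ring of the branched double-cover $\dc K$ deforms to a map into the Kauffman bracket skein module. This map is an isomorphism when $K$ has at most three bridges. For an arbitrary link, after inverting $2$, $A^2+A^{-2}$ and $A^4+A^{-4}$, its image is the submodule fixed by the covering involution, and its kernel is spanned by local relations on five strands. We also give a condition on augmentations that is necessary and sufficient for the map to be an isomorphism to all orders at $A=-1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset S^3$ be a knot or link, $\dc K$ its branched double-cover, and $\tau$ the covering involution. We write $X(M)$ for the $\SL_2\C$ character variety of a compact oriented 3-manifold $M$. We write $\Sk(M)$ for its Kauffman bracket skein module, over a commutative ring $R$ with a chosen unit $A$. When $R=\C$ and $A=-1$ the skein module is a ring, and its reduced quotient is $\C[X(M)]$. In this paper we describe $\Sk(\dc K)$ by means of the cords of $K$.

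A cord lifts to a loop in $\dc K$. Ng used this to map his abelian cord ring $\hc(K)\otimes\C$ to $\C[X(\dc K)]$. He proved that the map is an isomorphism for 2-bridge knots and conjectured that it always is \cite{Ng}. The main theorem of Cornwell \cite{Cor} says that if all reflective augmentations of a knot have rank at most three, then all characters of $\dc K$ are $\tau$-equivariant and Ng's map is an isomorphism modulo nilpotents. This applies to 3-bridge knots. Nagasato \cite{Nag} showed, in the language of ghost characters, that the rank condition is also necessary. Nagasato and Suzuki \cite{NS} found that it fails for the torus knots $T_{4,5}$ and $T_{5,6}$.

These results concern reduced rings over $\C$ at $A=-1$. We show that Cornwell's theorem is the specialization of a theorem about skein modules, which has no hypothesis on $K$. In Section \ref{sec-cord} we define the \emph{quantum cord module} $\Co(K)$ by imposing local relations on embedded cords and loops. At $A=-1$ it is exactly $\hc(K)\otimes R$, and lifting gives a map
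\[\Z\colon\Co(K)\to\Sk(\dc K)\]
that specializes to Ng's. For 3-bridge links the isomorphism holds with arbitrary coefficients.

\begin{thm}[see Theorem \ref{thm-gluing}]\label{thm-A}
If $K$ has bridge number at most three, then $\Z$ is an isomorphism over $\ints[A^{\pm1}]$, and hence over every $R$.
\end{thm}

Every closed orientable 3-manifold of Heegaard genus at most two is $\dc K$ for such a link \cite{BH}. So the skein module of each of these manifolds is a quantum cord module.

Call $R$ \emph{admissible} if $2$, $A^2+A^{-2}$ and $A^4+A^{-4}$ are invertible. Examples are $\mathbb Q(A)$, the ring $\ints[\frac12]$ with $A=-1$, and $\C$ with any $A\neq0$ that is not a primitive 8th or 16th root of unity. A tangle $T$ in a ball has a Kauffman bracket $[T]$. A \emph{10-point relation} is a combination $\sum\lambda_iT_i$ of tangles with ten endpoints such that $\sum\lambda_i[T_i]\otimes[T_i]=0$. For admissible $R$ these form a projective module of rank 42, which deforms the span of the $5\times5$ minors of a Gram matrix. Let $\I(K)\subset\Co(K)$ be spanned by the 10-point relations inserted in balls disjoint from $K$.

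\begin{thm}[see Theorem \ref{thm-gluing}]\label{thm-B}
Let $R$ be admissible. For every link $K$, the map $\Z$ induces an isomorphism
\[\Co(K)/\I(K)\cong\Sk(\dc K)^\tau.\]
If $K$ has bridge number at most four, then $\I(K)=0$.
\end{thm}

Cornwell's theorem follows by setting $A=-1$ and discarding nilpotents, and the examples of \cite{NS} show that the bounds three and four are sharp (Remark \ref{rem-cornwell}). Some condition on $R$ is needed, since over $\ints[A^{\pm1}]$ the image can be smaller than $\Sk(\dc K)^\tau$ (Proposition \ref{prop-integral}).

We also determine when the deformation of Ng's map near $A=-1$ is an isomorphism. The rank of a reflective augmentation is the rank of a bilinear form on a certain vector space. We call the dimension of that space the \emph{dimension} of the augmentation. It lies between the rank and the bridge number.

\begin{thm}[see Theorem \ref{thm-formal}]\label{thm-C}
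The map $\Z$ is an isomorphism over $\C[A]/(A+1)^k$ for all $k\ge1$ if and only if every reflective augmentation of $K$ has dimension at most three.
\end{thm}

Some knots with bridge number five satisfy this condition (Proposition \ref{prop-five}). We have not determined whether the condition gives an isomorphism over $\mathbb Q(A)$, or whether Theorem \ref{thm-B} fails at the excluded complex roots of unity.

Several ingredients come from earlier work. The relation that we impose along $K$ is modelled on the quantized geodesic functions of Nelson--Regge \cite{NR} and Chekhov--Fock \cite{CF}. The passage between Gram matrices of rank four and $\SL_2$ characters is studied for surfaces by Fan and Whang \cite{FW}. The doubling of tangles in Section \ref{sec-skein} goes back to Lickorish \cite{Lic} and Larsen--Rowell \cite{LR}. Webster and Zaimi \cite{WZ} study a different quantization of knot contact homology, based on HOMFLYPT skein theory. Other skein theories in the presence of an involution appear in \cite{CJR,CL}.

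Section \ref{sec-skein} reviews skein modules and proves the results we need about tangles in a ball. Section \ref{sec-cord} introduces the quantum cord module and computes its classical limit. Trivial tangles are treated in Section \ref{sec-trivial}, and the three theorems are proved in Section \ref{sec-results}. Section \ref{sec-examples} contains the examples.

\section{Skein modules}\label{sec-skein}

Set $\delta=-A^2-A^{-2}$, so that $\delta^2-2=A^4+A^{-4}$. Diagrams carry the blackboard framing. We write $\sg$ for a crossing and $1,e$ for its two smoothings. The module $\Sk(M)$ is spanned by the framed links in $M$, subject to $\sg=A\cdot1+A^{-1}e$ and to the rule that a trivial circle is a factor $\delta$. We use three standard facts.
\begin{enumerate}
\item[(S1)] For an oriented surface $\Omega$, the module $\Sk(\Omega\times I)$ is free on the multicurves without contractible components \cite{Prz}.
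\item[(S2)] Attaching 2-handles induces a surjection of skein modules, whose kernel is spanned by the differences between links and their slides over one of the handles. Attaching 3-handles induces an isomorphism \cite{Prz}.
\item[(S3)] If $A=-1$, then $\Sk(M)$ is a commutative ring. A representation $\rho\colon\pi_1(M)\to\SL_2\cO$, with $\cO$ a commutative $R$-algebra, gives a homomorphism $\Sk(M)\to\cO$ sending a knot $\gamma$ to $-\tr\rho(\gamma)$. For $R=\C$ this identifies $\Sk(M)/\sqrt0$ with $\C[X(M)]$ \cite{Bul,PS}.
\end{enumerate}

\subsection{Doubling a tangle}\label{sec-doubling}

An \emph{$n$-point ball} $U$ is an oriented 3-ball with $n$ framed points on its boundary, where $n$ is even. Let $\TL(U)$ be the Kauffman bracket module of tangles in $U$. It is free on the crossingless matchings. Put $D(U)=\TL(U)\otimes\TL(U)$, and let $D^+(U)$ and $D^-(U)$ be the symmetric and antisymmetric tensors.

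Let $B(U)$ be the span of the framed tangles in $U$ modulo the relation
\begin{equation}\label{eqn-dubrovnik}
\sg-\sg^{-1}=(A^2-A^{-2})(1-e),
\end{equation}
with a positive curl equal to a factor $A^6$ and a trivial circle equal to a factor $\delta^2$. These relations are respected by $T\mapsto[T]\otimes[T]$ (compare \cite{Lic}). We obtain
\[F\colon B(U)\to D^+(U),\qquad J(U):=\ker F.\]
We write $\sg_j,e_j$ for $\sg,e$ attached at adjacent boundary points $j,j+1$. On $D(U)$, the combination of tangles $s_j=\sg_j-A^2-A^{-2}e_j$ acts as $e_j\otimes1+1\otimes e_j$.

For $n=2m$, the module $B(U)$ is a Birman--Murakami--Wenzl algebra. It is generated by the $\sg_j^{\pm1}$ and $e_j$ with $j<m$, and is free of rank $(n-1)!!$ \cite{MW}. For each matching $\mu$ of the endpoints, choose a diagram $T_\mu$ that realizes $\mu$ with the fewest crossings and has no closed components. Using \eqref{eqn-dubrovnik} to make a diagram descending gives the following.
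\begin{enumerate}
\item[(B)] A diagram with $c$ crossings and matching $\mu$ equals a multiple of $T_\mu$ plus a combination of diagrams with fewer than $c$ crossings.
\end{enumerate}

A \emph{graph} in $U$ is a framed tangle that may also have \emph{vertices}. A vertex is a small embedded copy of a standard 4-point ball, at which four strands end. We extend $F$ to graphs by assigning to each vertex the element
\[\omega=e\otimes1-1\otimes e.\]
Then $F(\Gamma)$ lies in $D^+(U)$ or $D^-(U)$ according as $\Gamma$ has an even or odd number of vertices. Note that
\begin{equation}\label{eqn-omega}
\omega^3=\delta^2\omega,\qquad(\sg\otimes\sg)\omega=-A^{-2}\omega.
\end{equation}

For the rest of this section $R$ is admissible. We need the image and the kernel of $F$. For generic $A$ they are described by the invariant theory of the quantum group of $O(4)$; see \cite{LR,LZ}. We give a direct argument that applies to our coefficients.

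\begin{lem}\label{lem-six}
If $n\le6$, then $F\colon B(U)\to D^+(U)$ is onto. If $n=6$, then $D^-(U)$ is spanned by the values of one-vertex graphs in which a prescribed boundary point is joined to the vertex by an edge.
\end{lem}

\begin{proof}
The cases $n=0,2$ are trivial. For $n=4$ use $1$, $e$ and $s_1$. For $n=6$ the crossingless matchings are
\begin{gather*}
Q=(12)(34)(56),\qquad Q'=(23)(45)(61),\\
P_1=(14)(23)(56),\qquad P_2=(25)(34)(61),\qquad P_3=(36)(12)(45).
\end{gather*}
The operators $e_2,e_3,e_5$ act on them as follows.
\[\begin{array}{c|ccccc}
 &Q&Q'&P_1&P_2&P_3\\ \hline
e_2&P_1&\delta Q'&\delta P_1&Q'&Q'\\
e_3&\delta Q&P_2&Q&\delta P_2&Q\\
e_5&\delta Q&P_1&\delta P_1&Q&Q
\end{array}\]
Fix a sign, write $x*y=x\otimes y\pm y\otimes x$, and put $w=Q'*Q$. The table gives
\begin{equation}\label{eqn-first}
\begin{gathered}
s_3(Q'*P_1)=P_2*P_1+w,\qquad s_3(Q'*P_3)=P_2*P_3+w,\\
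s_5(Q'*P_3)=P_1*P_3+w,
\end{gathered}
\end{equation}
and
\begin{align}
s_2(P_2*P_3+w)&=Q'*P_3+Q'*P_1+P_2*Q'+\delta w,\label{eqn-second}\\
s_3(P_1*P_3+w)&=P_1*Q+P_2*Q+Q*P_3+\delta w,\label{eqn-third}\\
s_2(Q*P_3+\delta w)&=P_1*P_3+Q*Q'+\delta^2w+\delta\,Q'*P_1.\label{eqn-fourth}
\end{align}

Take the plus sign. The image of $F$ is stable under the $s_j$ and contains the tensor square of each matching. It contains every $Q*P_i$ and $Q'*P_i$ by the case $n=4$, because these pairs share a cap. By \eqref{eqn-first} and \eqref{eqn-second} it contains $\delta w$, hence $w$, and hence all $P_i*P_j$.

Now take the minus sign, and let the prescribed point be $1$. The span $V$ in the statement is stable under $s_2,\dots,s_5$. It contains $Q'*P_1$, $Q*P_2$, $Q'*P_3$ and $Q*P_1$, each of which is a vertex next to a cap that avoids the point $1$. So $V$ contains the three elements \eqref{eqn-first}. By \eqref{eqn-second} and \eqref{eqn-third} it contains $P_2*Q'+\delta w$ and $Q*P_3+\delta w$. Modulo $V$, the right side of \eqref{eqn-fourth} is $(\delta^2-2)w$. Thus $w\in V$, and $V$ contains all ten basis elements of $D^-(U)$.
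\end{proof}

\begin{lem}\label{lem-onto}
For every $n$, the map $F\colon B(U)\to D^+(U)$ is onto, and $D^-(U)$ is spanned by the values of one-vertex graphs.
\end{lem}

\begin{proof}
Regard $D(U)$ as the tensor square of a Temperley--Lieb algebra. It is generated by the elements $\frac12(F(s_j)\pm\omega_j)$, so it is spanned by values of graphs. It suffices to show that any two vertices $a,b$ of a graph can be eliminated.

Choose a 6-point ball that contains $a$ and a short piece of an edge close to $b$. Apply Lemma \ref{lem-six} there, prescribing the end of the piece that leads to $b$. This reduces us to the case where an edge joins $a$ to $b$. A neighborhood of $a$, $b$ and that edge is a 6-point ball, and its content has symmetric value. By Lemma \ref{lem-six} the content can be replaced by a combination of tangles.
\end{proof}

\begin{rem}\label{rem-minors}
For $n=0,2,4,6,8,10$, the ranks of $D^+(U)$ are $1,1,3,15,105,903$. So $J(U)=0$ for $n\le8$. For $n=10$ it is a direct summand of $B(U)$ of rank $945-903=42$, and its formation commutes with change of admissible coefficients.

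Let $R=\C$ and $A=-1$. Gluing two balls gives pairings on $B(U)$ and $D^+(U)$, which $F$ respects, and the second pairing is non-degenerate. So $J(U)$ is the radical of the Brauer pairing with loop value 4. This is the space of multilinear relations among the inner products of $n$ vectors in $\C^4$. For $n=10$ it is spanned by $5\times5$ minors of the Gram matrix, by the second fundamental theorem of invariant theory \cite{Wey}.
\end{rem}

\subsection{Relations among doubled tangles}

Consider a linear combination of graphs in $U$ that agree outside an $l$-point ball $U'\subset U$, and whose numbers of vertices have the same parity. Call it an \emph{$l$-point relation} if the corresponding combination of values in $D(U')$ is zero.

\begin{prop}\label{prop-ten}
For every $n$, the module $J(U)$ is spanned by 10-point relations among tangles.
\end{prop}

\begin{proof}
Let $\bar B$ be the quotient of $B(U)$ by these relations. By Remark \ref{rem-minors}, relations among tangles with fewer points also hold in $\bar B$. We first assign a value in $\bar B$ to each graph $\Gamma$ with an even number of vertices.

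\smallskip\noindent\emph{Step 1: threads.}
Let $\Pi$ be a partition of the vertices into pairs. Join the two vertices of each pair by an arc, called a thread, with the threads disjoint from each other and from the edges. A thin neighborhood of a pair and its thread is an 8-point ball with symmetric value. By Lemma \ref{lem-onto} we may replace its content by a combination of tangles with the same value. Doing so for every pair gives $v(\Gamma,\Pi)\in\bar B$.

This does not depend on the threads. To see it, change one thread at a time, after making the replacements for the other pairs. If the edges are ignored, any two arcs joining the two vertices are isotopic. Indeed, they are homotopic, and a self-crossing can be changed by passing the arc around one of the vertices. A generic isotopy crosses edges finitely many times. At such a moment, a neighborhood of the two vertices and the thread is a 10-point ball. The replacements made just before and just after have the same value in that ball, so they differ by a 10-point relation.

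Two kinds of relations are therefore sent to zero by $v$. In both, the pairings must agree on the vertices outside the ball $U'$ of the relation.
\begin{enumerate}
\item[(i)] The relation has at most ten points, and no vertex in $U'$ is paired with one outside.
\item[(ii)] The relation has at most six points, and in each term exactly one vertex in $U'$ is paired with a vertex outside, always the same vertex $c$.
\end{enumerate}
For (i), choose threads that miss $\partial U'$. For (ii), enlarge $U'$ by a tube so that it contains $c$, and apply (i).

\smallskip\noindent\emph{Step 2: pairings.}
We claim that $v(\Gamma,\Pi)$ does not depend on $\Pi$. It is enough to show that pairs $aa',bb'$ can be exchanged for $ab,a'b'$. We omit the other pairs from the notation.

Suppose first that $a$ and $b$ are the only vertices in some 4-point ball $W$. Apply Lemma \ref{lem-six} in a ball that contains $a'$ and a piece of an edge just outside $W$. By (ii), the resulting expansion is valid for both pairings. So we may assume that an edge joins $a'$ to $\partial W$. A neighborhood of $W$, this edge and $a'$ is a 6-point ball. Joining it by a tube to $b'$ gives a 10-point ball that contains all four vertices, and (i) gives the exchange.

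In general, let $\Gamma'$ be obtained by replacing $a$ with three vertices $a_1,a_2,a_3$ in series, representing $\omega^3$. Both $a_1,a_2$ and $a_2,a_3$ lie in 4-point balls. By \eqref{eqn-omega}, (ii) and the case just treated,
\begin{align*}
\delta^2v(\Gamma;aa',bb')&=v(\Gamma';a_1a',a_2a_3,bb')=v(\Gamma';a_1a',a_2b',a_3b)\\
&=v(\Gamma';a_1a_2,a'b',a_3b)=\delta^2v(\Gamma;ab,a'b').
\end{align*}
This proves the claim. We now write $v(\Gamma)$. By (i) and (ii), $v$ vanishes on all relations with at most six points among graphs with an even number of vertices.

\smallskip\noindent\emph{Step 3: a left inverse to $F$.}
View $U$ as a cylinder with $n/2$ points at each end. Let $G$ be the algebra of graphs in $U$ modulo the relations with at most six points. It is graded by the parity of the number of vertices. The map $F$ is defined on $G$, and $v$ is defined on its even part.

Write $\omega_j\in G$ for a vertex on strands $j,j+1$. The elements $\frac12(s_j+\omega_j)$ and $\frac12(s_j-\omega_j)$ satisfy the defining relations of two commuting Temperley--Lieb algebras. For distant indices this follows by isotopy. Each remaining relation involves at most three strands and holds after applying $F$, so its even and odd parts both vanish in $G$. We obtain an algebra homomorphism $\psi\colon D(U)\to G$. The 4-point relations give $\psi F(x)=x$ for $x=\sg_j^{\pm1}$ and $x=e_j$. These generate $B(U)$, so $v\psi F$ is the projection $B(U)\to\bar B$. Hence $J(U)$ maps to zero in $\bar B$.
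\end{proof}

\section{The cord ring and its quantization}\label{sec-cord}

\subsection{Cords and augmentations}\label{sec-aug}

Orient $K$, and let $\pi$ be the fundamental group of its complement. A \emph{half-cord} is a homotopy class of paths from the basepoint to $K$, with interior disjoint from $K$ and endpoint free to move along $K$. The group $\pi$ acts on half-cords, and a half-cord $x$ determines a meridian $m_x$. Two half-cords determine an unoriented cord $c(x,y)$. With the signs of \cite{Cor}, $\hc(K)$ is the commutative ring generated by the unoriented cords, subject to
\[c(x,x)=2,\qquad c(m_y^{\pm1}x,z)+c(x,z)=c(x,y)c(y,z).\]
The group $\pi_1(\dc K)$ consists of the words of even length in the meridians, in the quotient of $\pi$ by the squares of the meridians. Ng's map sends $c(x,y)$ to the trace function of $m_xm_y$.

Let $\M$ be the $\hc(K)$-module generated by symbols $[x]$, one for each half-cord, subject to
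\[[m_y^{\pm1}x]+[x]=c(x,y)[y].\]
It has a symmetric bilinear form with $\langle[x],[y]\rangle=c(x,y)$. If $m_{x_1},\dots,m_{x_b}$ generate $\pi$, then $[x_1],\dots,[x_b]$ span $\M$.

A \emph{reflective augmentation} is a homomorphism $\ve\colon\hc(K)\to\C$. Put $\M_\ve=\M\otimes_\ve\C$. The \emph{rank} of $\ve$, as defined in \cite{Cor}, is the rank of the form on $\M_\ve$.

\begin{defn}
The \emph{dimension} of $\ve$ is $\dim_\C\M_\ve$.
\end{defn}

Suppose that $\ve$ has rank $r\le4$, and let $d=\min(4,\dim\M_\ve)$. We construct a representation $\rho_\ve$ of $\pi_1(\dc K)$ over the local ring
\[\cO=\C[\eta_1,\dots,\eta_{d-r}]/(\eta_1^2,\dots,\eta_{d-r}^2).\]
Give the $2\times2$ matrices the form $\langle u,w\rangle=\tr(u\bar w)$, where $\bar w$ is the adjugate. Choose a complement $V$ to the radical of $\M_\ve$, and embed $V$ isometrically in $M_2(\C)$. Choose orthogonal non-null vectors $n_1,\dots,n_{d-r}$ in $V^\perp\subset M_2(\C)$, and independent functionals $\lambda_1,\dots,\lambda_{d-r}$ on $\M_\ve$ that vanish on $V$. If $u\in\M_\ve$ has component $u_V$ in $V$, set
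\[\iota(u)=u_V+\sum_i\eta_i\lambda_i(u)n_i\in M_2(\cO).\]
The map $\iota$ is linear and preserves the form. So $v_x=\iota[x]$ lies in $\SL_2\cO$, and $v_{m_y^{\pm1}x}=v_yv_x^{-1}v_y$. The involutions
$\left(\begin{smallmatrix}0&v_x\\ v_x^{-1}&0\end{smallmatrix}\right)$
therefore satisfy the Wirtinger relations. On $\pi_1(\dc K)$ they give a block diagonal representation. Its first block is $\rho_\ve$, with $\rho_\ve(m_xm_y)=v_xv_y^{-1}$, and its second block is conjugate to $\rho_\ve\circ\tau_*$.

\begin{lem}\label{lem-rep}
We have $\tr\rho_\ve(m_xm_y)=\ve(c(x,y))$. If $d=4$, the trace functions of $\rho_\ve$ and $\rho_\ve\circ\tau_*$ differ. If $r\le3$, the reductions of these two representations modulo the $\eta_i$ are conjugate.
\end{lem}

\begin{proof}
The first statement holds because $\iota$ preserves the form. The multilinear function
\[\tr(u_1\bar u_2u_3\bar u_4)-\tr(\bar u_1u_2\bar u_3u_4)\]
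vanishes when two adjacent arguments agree, and is non-zero on a quaternion basis $1,i,j,k$. So it is a non-zero multiple of the determinant of the four vectors. If $d=4$, there are four $v_x$ whose determinant is a non-zero multiple of $\eta_1\cdots\eta_{4-r}$. This proves the second statement.

If $r\le3$, choose $n\in V^\perp$ of determinant one. Modulo the $\eta_i$ we have $nv_x^{-1}=-v_xn^{-1}$, so $n(v_x^{-1}v_y)n^{-1}=v_xv_y^{-1}$.
\end{proof}

\subsection{The quantum cord module}

Let $N$ be $S^3$, or a compact codimension zero submanifold whose boundary is transverse to $K$. Write $\tilde N$ for its preimage in $\dc K$. A \emph{cord tangle} is a compact 1-manifold $T$, embedded in the interior of $N$, which meets $K$ exactly in $\partial T$ and is nowhere tangent to $K$. Closed components are allowed. Its preimage $\tilde T$ is a $\tau$-invariant link, and a \emph{framing} of $T$ means any framing of $\tilde T$. Isotopies of cord tangles correspond to equivariant isotopies of their preimages, which carry the framing along.

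\begin{defn}\label{defn-module}
The \emph{quantum cord module} $\Co(N)$ is the $R$-module spanned by the isotopy classes of framed cord tangles in $N$, modulo the following relations.
\begin{enumerate}
\item[(C1)] Adding a positive twist to the framing of one component of $\tilde T$ multiplies by $-A^3$.
\item[(C2)] A trivial cord is a factor $\delta$, and a trivial circle in a ball disjoint from $K$ is a factor $\delta^2$. Here the lifts have framing zero.
\item[(C3)] The relation $\sg=A\cdot1+A^{-1}e$ holds in any invariant ball of $\tilde N$ on which $\tau$ acts as the half-turn about one of the three coordinate axes of the usual picture.
\item[(C4)] Relation \eqref{eqn-dubrovnik} holds in any ball of $N$ disjoint from $K$.
\end{enumerate}
We write $\Co(K)$ when $N=S^3$.
\end{defn}

To read (C3) in $N$, put the four endpoints at the vertices of a regular tetrahedron. The three tangles are then the three pairs of opposite edges. Each half-turn preserves all three, and exactly one of them meets its axis. In the quotient, that tangle is a strand broken into two pieces that end on $K$. The other two are the unbroken strand, passing on either side of $K$. Thus (C3) is Ng's skein relation with coefficients.

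All four relations hold in $\Sk(\tilde N)$, so $T\mapsto\tilde T$ defines
\[\Z\colon\Co(N)\to\Sk(\tilde N)^\tau.\]
If $U\subset N$ is a ball disjoint from $K$, then elements of $B(U)$ can be inserted into any framed cord tangle outside $U$ with the right endpoints. Let $\I(N)$ be spanned by the insertions of $J(U)$ for 10-point balls $U$. The preimage of $U$ is two copies of $U$, so $\I(N)\subset\ker\Z$. Both $\Co$ and $\I$ are functorial under inclusions.

\subsection{The classical limit}

\begin{prop}\label{prop-classical}
Let $A=-1$. Sending each cord to the negative of its class gives an isomorphism $\hc(K)\otimes R\cong\Co(K)$, under which $\Z$ sends $c(x,y)$ to the trace function of $m_xm_y$.
\end{prop}

\begin{proof}
We may take $R=\ints$. By (C1) framings play no role, and by (C4) strands can cross. By (C3), two crossings on the axis with the same smoothings are equal, so endpoints can pass each other on $K$. The class of a cord tangle thus depends only on the homotopy classes of its components, and union makes $\Co(K)$ a commutative ring. Relations (C2) and (C3) show that the stated map is a ring homomorphism. It is onto, since a closed component can be contracted using (C3), at the cost of terms in which it is broken into a cord.

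For a left inverse we must assign values in $\hc(K)$ to closed components. Make $\hc(K)\oplus(\M\otimes\M)$ a unital algebra over $\hc(K)$, and give it a trace, by
\[(a\otimes b)(a'\otimes b')=\langle b,a'\rangle\,a\otimes b',\qquad t(\lambda+a\otimes b)=4\lambda+\langle a,b\rangle.\]
It acts on $\M$ by $(a\otimes b)u=\langle b,u\rangle a$. The elements $r_x=[x]\otimes[x]-1$ satisfy
\[r_x^2=1,\qquad r_y[x]=[m_yx],\qquad r_yr_xr_y=r_{m_yx}.\]
By the Wirtinger presentation, $m_x\mapsto r_x$ extends to a homomorphism $r$ on $\pi$, and $r(g)[x]=[gx]$. The function $t(r(g))$ is invariant under conjugation. It is invariant under inversion too, because the anti-automorphism $a\otimes b\mapsto b\otimes a$ preserves $t$ and fixes each $r_x$. Finally $t(1)=4$, and
\[t(r(gm_x))+t(r(g))=c(gx,x).\]
So we may send a loop $g$ to $t(r(g))$, a cord to the negative of its class, and a union to the product. This respects (C1)--(C4) and is a left inverse. The statement about $\Z$ follows from the sign in (S3).
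\end{proof}

\section{The branched double-cover of a trivial tangle}\label{sec-trivial}

\begin{prop}\label{prop-trivial}
Let $N$ be a ball that meets $K$ in $b$ trivial arcs.
\begin{enumerate}
\item If $b\le3$, then $\Z\colon\Co(N)\to\Sk(\tilde N)$ is an isomorphism for every $R$.
\item If $R$ is admissible, then $\Z$ has image $\Sk(\tilde N)^\tau$ and kernel $\I(N)$. The kernel is zero if $b\le4$.
\end{enumerate}
\end{prop}

We will compare filtrations on the two modules. Let $\Omega$ be a disk in the $xy$-plane, symmetric about the $x$-axis, with $b-1$ holes centered on that axis. Identify $\tilde N$ with $\Omega\times[-1,1]$ so that $\tau$ is the half-turn about the $x$-axis. The axis meets $\Omega$ in intervals $K_1,\dots,K_b$. The disks $K_i\times[-1,1]$ cut $\tilde N$ into two balls, $U$ and $\tau U$.

For $k=(k_1,\dots,k_b)$ with $|k|=\sum k_i$ even, mark a \emph{cluster} of $k_i$ points on each $K_i$. This makes $U$ a $|k|$-point ball $U_k$. The assignment $T\mapsto T\cup\tau T$ defines
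\[\Phi_k\colon B(U_k)\to\Co(N).\]
Let $\Co_n$ be the sum of the images of the $\Phi_k$ with $|k|\le n$. Call an index $j$ \emph{internal} if the points $j,j+1$ belong to the same cluster. Let $E_k\subset B(U_k)$ be spanned by the tangles with a cap at $j,j+1$ and by the image of $\sg_j-A^2$, for all internal $j$.

\begin{lem}\label{lem-filtration}
We have $\Co(N)=\bigcup_n\Co_n$, and $\Phi_k(E_k)\subset\Co_{|k|-2}$.
\end{lem}

\begin{proof}
Make an invariant link transverse to the disks $K_i\times[-1,1]$. Its intersection points off the axis come in symmetric pairs. Join such a pair by an invariant arc in the disk that avoids the other points. A neighborhood of this arc is an invariant ball, in which the link may be regarded as the tangle $\sg$, with one strand above the axis and one below. By (C3) it is a combination of $1$ and $e$. The first meets the disk only on the axis, and the second misses the disk. By induction, $\Co(N)$ is spanned by links that meet the disks only on the axis. Up to framing, these have the form $T\cup\tau T$.

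A cap at $j,j+1$ closes up to a trivial cord, so a tangle with such a cap maps into $\Co_{|k|-2}$. Next, $\Phi_k(\sg_jT)$ and $\Phi_k(T)$ agree outside an invariant ball, in which they are $\sg^2$ and $1$. Use coordinates $w=x+iz$ and $y\in[-1,1]$ on this ball, so that $\tau(w,y)=(\bar w,-y)$. For the appropriate sign, the twist
\[g(w,y)=(e^{\pm i\pi(y+1)/2}w,\,y)\]
carries $\sg,1,e$ to $\sg^2,\sg,e$, up to framing and equivariant isotopy. Also $g^{-1}\tau g$ is the half-turn about the $z$-axis. So (C3) and (C1) express $\sg^2$ in terms of $\sg$ and $e$. The coefficients must be those of the Kauffman bracket, namely $\sg^2=A\sg-A^{-4}e$. A second use of (C3) gives
\[\sg^2-A^2\cdot1=(1-A^{-4})e.\]
The link containing $e$ lies in $\Co_{|k|-2}$.
\end{proof}

Call a crossingless matching in $U_k$ \emph{reduced} if no arc has both ends in one cluster. Let $W_k$ be the quotient of $\TL(U_k)$ by the other crossingless matchings, which are those with a cap at some internal $j$. It is free on the reduced ones.

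Put multicurves in $\Omega$ in minimal position with the $K_i$. Then (S1) shows that $\Sk(\tilde N)$ has basis $P\cup\tau P'$, where $P,P'$ are reduced matchings with the same $k$. Thus
\begin{equation}\label{eqn-basis}
\Sk(\tilde N)\cong\bigoplus_kW_k\otimes W_k,
\end{equation}
and $\tau$ exchanges the tensor factors. If $P$ or $P'$ is not reduced, then $P\cup\tau P'$ has a bigon with some $K_i$ or a trivial circle, so it lies in the summands with smaller $|k|$. Modulo those summands, $\Z\Phi_k$ is therefore the composition of $F$ with the projection to $W_k\otimes W_k$. This composition vanishes on $E_k$, and induces
\[\phi_k\colon B(U_k)/E_k\to(W_k\otimes W_k)^+.\]

\begin{lem}\label{lem-graded}
If $b\le3$, then $\phi_k$ is an isomorphism onto $W_k\otimes W_k$. If $R$ is admissible, then $\phi_k$ is onto and its kernel is the image of $J(U_k)$. If in addition $b=4$, then $\phi_k$ is injective.
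\end{lem}

\begin{proof}
First let $R$ be admissible, and write $D=D(U_k)$. Surjectivity follows from Lemma \ref{lem-onto}. Since $\delta$ is invertible, the kernel of $D\to W_k\otimes W_k$ is the sum of $(e_j\otimes1)D$ and $(1\otimes e_j)D$ over the internal $j$. As operators on $D$,
\[\delta(e_j\otimes1)=s_j(e_j\otimes1)-e_j\otimes e_j,\]
and similarly for $1\otimes e_j$. So this kernel is also the sum of the $s_jD$ and $(e_j\otimes e_j)D$. Its symmetric part is the sum of the $s_jD^+$ and $(e_j\otimes e_j)D^+$, which lies in $F(E_k)$ by Lemma \ref{lem-onto}. This proves the statement about $\ker\phi_k$.

Now let $R$ be arbitrary. Suppose that $j$ is internal and that $j,j+1$ lie on arcs that cross in a matching $\mu$. We may take $T_\mu=\sg_jT_{\mu'}$, where $\mu'$ has one crossing fewer, and then $T_\mu\equiv A^2T_{\mu'}$ modulo $E_k$. By (B) and induction on crossings, $B(U_k)/E_k$ is spanned by those $T_\mu$ for which no internal $j$ has such a crossing or a cap.

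Such a $\mu$ has no arc inside a cluster. Indeed, a shortest such arc would be a cap or would cross the arc at the next point. The partners of the points of a cluster then occur in reverse cyclic order, so two arcs that share a cluster do not cross. It follows that $\mu$ is determined by the numbers $n_{ij}$ of arcs between clusters $i$ and $j$. These satisfy $\sum_{j\ne i}n_{ij}=k_i$.

If $b\le3$, these equations have at most one solution, and it is realized by a reduced crossingless matching. This proves the first statement.

If $b=4$, the equations prescribe $\sum_{i<j}n_{ij}$ and the differences $n_{12}-n_{34}$, $n_{13}-n_{24}$, $n_{14}-n_{23}$. Their non-negative solutions, if there are any, are parametrized by the three minima
\[\min(n_{12},n_{34}),\qquad\min(n_{13},n_{24}),\qquad\min(n_{14},n_{23}),\]
which are arbitrary non-negative integers with a fixed sum $t$. There are $\binom{t+2}2$ solutions. The crossingless ones are the $t+1$ with middle minimum zero, so $(W_k\otimes W_k)^+$ is free of rank $\binom{t+2}2$. A surjection onto it from a module with that many generators is an isomorphism.
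\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-trivial}]
The statements about the image follow from \eqref{eqn-basis} and Lemma \ref{lem-graded}, by induction on $|k|$. Let $x\in\Co_n$ lie in $\ker\Z$, and write $x\equiv\sum_{|k|=n}\Phi_k(x_k)$ modulo $\Co_{n-2}$. Then $\phi_k(x_k)=0$ for each $k$.

When the $\phi_k$ are injective, Lemma \ref{lem-filtration} gives $x\in\Co_{n-2}$. For admissible $R$ and any $b$, we have $x_k\in E_k+J(U_k)$. Since $\Phi_k(J(U_k))\subset\I(N)$ by Proposition \ref{prop-ten}, this gives $x\in\Co_{n-2}+\I(N)$. In both cases induction on $n$ finishes the proof.
\end{proof}

\section{Main results}\label{sec-results}

We now glue two trivial tangles along a bridge sphere.

\begin{thm}\label{thm-gluing}
Let $K\subset S^3$ be a link with bridge number $b$.
\begin{enumerate}
\item If $b\le3$, then $\Z\colon\Co(K)\to\Sk(\dc K)$ is an isomorphism for every $R$.
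\item If $R$ is admissible, then the sequence
\[0\to\I(K)\to\Co(K)\xrightarrow{\ \Z\ }\Sk(\dc K)^\tau\to0\]
is exact, and $\I(K)=0$ when $b\le4$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose a bridge sphere with $b$ bridges. In case (1), stabilize it so that $b=3$. Write $S^3=N_1\cup N_2$, where each $N_i$ is a ball that meets $K$ in $b$ trivial arcs and $N_0=N_1\cap N_2$ is a product neighborhood of the sphere. Then $\tilde N_0=\Omega_0\times I$, for a closed surface $\Omega_0$ of genus $b-1$.

Each ball of $S^3\setminus N_0$, together with its arcs, is a regular neighborhood of a tree with one leaf on each arc. A generic cord tangle misses both trees, so $\Co(N_0)\to\Co(K)$ is onto. Let $L_i$ be the kernel of $\Sk(\tilde N_0)\to\Sk(\tilde N_i)$. By (S2),
\begin{equation}\label{eqn-heegaard}
\Sk(\dc K)=\Sk(\tilde N_0)/(L_1+L_2).
\end{equation}

Consider case (2). Removing a vertical tube disjoint from $K$ turns $N_0$ into a ball $N'$ with $2b$ trivial arcs. The map $\Sk(\tilde N')\to\Sk(\tilde N_0)$ is onto. As $2$ is invertible, it is also onto on $\tau$-invariants. So Proposition \ref{prop-trivial} shows that $\Z$ maps $\Co(N_0)$ onto $\Sk(\tilde N_0)^\tau$. Averaging again in \eqref{eqn-heegaard}, we see that $\Z$ maps $\Co(K)$ onto $\Sk(\dc K)^\tau$.

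Let $x\in\Co(K)$ satisfy $\Z(x)=0$, and lift it to $y\in\Co(N_0)$. By \eqref{eqn-heegaard} we have $\Z(y)=l_1+l_2$ with $l_i\in L_i$. After averaging, both $l_i$ are $\tau$-invariant. Choose $y_1\in\Co(N_0)$ with $\Z(y_1)=l_1$, and put $y_2=y-y_1$. The image of $y_i$ in $\Co(N_i)$ lies in $\ker\Z$. By Proposition \ref{prop-trivial} it lies in $\I(N_i)$, and is zero if $b\le4$. Hence $x\in\I(K)$, and $x=0$ if $b\le4$.

In case (1), $\Omega_0$ has genus two and $\tau$ acts on it as the hyperelliptic involution. For an invariant hyperbolic metric, this involution preserves every simple closed geodesic \cite{HS}. Parallel copies of a geodesic can be placed symmetrically in a collar. So every multicurve has an invariant representative, and by (S1) the map $\Z\colon\Co(N_0)\to\Sk(\tilde N_0)$ is onto for every $R$. The argument above now applies without averaging, using Proposition \ref{prop-trivial}(1).
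\end{proof}

\begin{rem}\label{rem-cornwell}
Take $R=\C$ and $A=-1$. By Proposition \ref{prop-classical}, Theorem \ref{thm-gluing} and (S3), Ng's map embeds $X(\dc K)/\tau$ as a closed subvariety of the variety of reflective augmentations. By Lemma \ref{lem-rep}, each augmentation of rank at most three comes from a $\tau$-equivariant representation. If there are no other augmentations, it follows that all characters are $\tau$-equivariant and that
\[(\hc(K)\otimes\C)/\sqrt0\cong\C[X(\dc K)].\]
This is \cite[Theorem 1.1]{Cor}.

By \cite{NS}, the map from $X(\dc K)$ to the variety of augmentations is not injective for $T_{4,5}$ and not surjective for $T_{5,6}$. So $\Z$ is not onto for the first of these knots, which has four bridges. It is not injective for the second, which has five.
\end{rem}

\begin{thm}\label{thm-formal}
The following are equivalent for a link $K$.
\begin{enumerate}
\item[(a)] Every reflective augmentation of $K$ has dimension at most three.
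\item[(b)] $\Z$ is an isomorphism over $\C[A]/(A+1)^k$ for every $k\ge1$.
\item[(c)] $\Z$ is an isomorphism over $\C$ at $A=-1$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (b) implies (c). Assume (c), and let $\ve$ be a reflective augmentation. By (S3) it comes from a representation into $\SL_2\C$. Its values are then inner products of vectors in $M_2(\C)$, so its rank is at most four. Since $\Z$ is onto, $\tau$ acts trivially on $\Sk(\dc K)$. Hence $\rho_\ve$ and $\rho_\ve\circ\tau_*$ have the same trace function, and Lemma \ref{lem-rep} gives (a).

Assume (a). Put $h=A+1$ and $R=\C[A]/(h^k)$, which is admissible. By Theorem \ref{thm-gluing}, the kernel of $\Z$ is $\I(K)$, and the cokernel is isomorphic to the $(-1)$-eigenspace $\Sk^-$ of $\tau$. Let $P$ be either $\I(K)$ or $\Sk^-$. Since $h$ is nilpotent, it suffices to show that $P/hP=0$.

Fix an $n$-point ball $U$ around the basepoint, disjoint from $K$, and order its two lifts. If $P=\I(K)$, take $n=10$ and $L=J(U)$. If $P=\Sk^-$, take $n=4$ and $L=D^-(U)=R\omega$. In each case $P$ is spanned by the insertions of elements of $L$ into cord tangles outside $U$. For $\I(K)$ this is the definition. For $\Sk^-$ it follows from \eqref{eqn-basis}, Lemma \ref{lem-onto}, and the surjectivity of $\Sk(\tilde N_1)\to\Sk(\dc K)$.

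The module $L$ is stable under braiding of the boundary points. It is killed by capping two adjacent points, because $J$ vanishes for eight points and $D^-$ vanishes for two. On $L/hL$ the braids act through the symmetric group $S_n$. By Remark \ref{rem-minors} and \eqref{eqn-omega}, $L/hL$ is spanned by elements that are alternating in some four of the points.

In $P/hP$, the cord tangle outside $U$ obeys (C1)--(C4) with $A=-1$. As in Proposition \ref{prop-classical}, only the homotopy classes of its components matter, and its closed components can be replaced by cords. An arc with both ends on $\partial U$ can be shrunk to a cap, at the cost of terms in which it is broken on $K$. The cap contributes zero. So $P/hP$ is spanned by configurations of $n$ half-cords leaving $U$, together with some cords.

By (C2) and (C3), these configurations satisfy the defining relations of $\M_\C^{\otimes n}$. Here $\M_\C=\M\otimes\C$, and the tensor power is taken over $\hc(K)\otimes\C$. Therefore $P/hP$ is a quotient of
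\[\M_\C^{\otimes n}\otimes_{\C[S_n]}L/hL.\]
The module $\M_\C$ is finitely generated over a finitely generated $\C$-algebra. By (a) and Nakayama's lemma, $\bigwedge^4\M_\C=0$. Antisymmetrizing over any four factors thus annihilates $\M_\C^{\otimes n}$, and the displayed space is zero. This proves (b).
\end{proof}

\section{Examples}\label{sec-examples}

\subsection{Knots with more than three bridges}

Glue two trefoil exteriors so that the Seifert fiber of each is a meridian of the other. Motegi \cite{Mot} showed that the resulting manifolds have no irreducible $\SL_2\C$ representations. Zentner \cite[Section 5]{Zen} identified them as $\dc{8_{16}}$ and $\dc{8_{17}}$. Both knots have bridge number three.

\begin{prop}\label{prop-five}
Let each of $K_1,K_2$ be $8_{16}$, $8_{17}$ or a 2-bridge knot. Then $K_1\#K_2$ satisfies the conditions of Theorem \ref{thm-formal}. In particular, so does the 5-bridge knot $8_{16}\#8_{17}$.
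\end{prop}

\begin{proof}
We first show that every reflective augmentation $\ve$ of $K_i$ has dimension at most two. This is clear for a 2-bridge knot. For the other two knots, suppose that the dimension is three.

If $\ve$ took only the values $\pm2$ on cords, it would take only the value 2 \cite[Section 3.3]{Cor}. Then $\M_\ve$ would be dual to the space of complex Fox colorings, which is one-dimensional for a knot. So some $x,y$ have $\ve(c(x,y))\ne\pm2$. Construct $\rho_\ve$ as in Section \ref{sec-aug}, with $[x],[y]\in V$.

Call a matrix $g\in M_2(\cO)$ \emph{regular} if it is not scalar modulo the maximal ideal. Its centralizer is then $\cO+\cO g$. The matrix $v_yv_x^{-1}$ is regular. By construction some $v_z$ lies outside $\cO v_x+\cO v_y$, so $v_zv_x^{-1}$ does not commute with $v_yv_x^{-1}$. Thus $\rho_\ve$ is non-abelian.

We now follow Motegi's argument. The fiber of each trefoil exterior is central in its own group and normally generates the other group. If either fiber had non-regular image, all of $\rho_\ve$ would be scalar modulo the maximal ideal. So both images are regular. They commute, and hence have the same commutative centralizer, which contains the image of $\rho_\ve$. This is a contradiction.

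Now let $\ve$ be a reflective augmentation of $K_1\#K_2$. In the Clifford algebra of $\M_\ve$, with $u^2=\frac12\langle u,u\rangle$, we have $[x]^2=1$ and $[m_yx]=[y][x][y]$. So $m_x\mapsto[x]$ is a representation of $\pi$. The two strands that cross the summing sphere have the same Wirtinger meridian, so their half-cords agree in $\M_\ve$. The arcs of each summand therefore satisfy the crossing relations of the closed knot $K_i$. They determine an augmentation $\ve_i$ of $K_i$ and a map $\M_{\ve_i}\to\M_\ve$. The two images span $\M_\ve$ and share a non-zero vector, so $\dim\M_\ve\le3$.
\end{proof}

\subsection{Integral coefficients}

In characteristic two, the invariants of orthogonal groups are not generated by inner products \cite{DF}. The next example realizes this phenomenon with a knot.

\begin{prop}\label{prop-integral}
Let $K$ be a connected sum of five trefoils and $R=\ints[A^{\pm1}]$. There is a framed link $L\subset\dc K$ such that $L+\tau L$ is not in the image of $\Z$.
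\end{prop}

\begin{proof}
Change coefficients to $\mathbb F_4=\mathbb F_2(\zeta)$, with $A=-1$. It suffices to find $z\in\Sk(\dc K)$ such that $z+\tau z$ is not in the image.

The knot group is generated by meridians $m_0,\dots,m_5$ such that $\pi_1(\dc K)$ is the free product of the groups of order three generated by $g_i=m_0m_i$. The involution inverts each $g_i$. By Proposition \ref{prop-classical} and the relations in Section \ref{sec-aug}, the image of $\Z$ is the algebra generated by the traces of the $g_i$ and the $g_i^{-1}g_j$.

Let $\cO=\mathbb F_4[a_i,b_i:1\le i\le4]/(a_i^2,a_ib_i,b_i^2)$, and define a representation by
\[g_i\mapsto\begin{pmatrix}\zeta&a_i\\ b_i&\zeta^2\end{pmatrix}\quad(i\le4),\qquad g_5\mapsto\begin{pmatrix}\zeta&0\\0&\zeta^2\end{pmatrix}.\]
These matrices have determinant $1$ and trace $-1$, so they have order three. Under (S3), the image of $\Z$ maps into the $\mathbb F_4$-algebra generated by the elements $\beta_{ij}=a_ib_j+a_jb_i$.

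Let $\ell$ be the functional on $\cO$ that adds the coefficients of $a_1a_2b_3b_4$, $a_1b_2a_3b_4$ and $a_1b_2b_3a_4$. It vanishes on each of $\beta_{12}\beta_{34}$, $\beta_{13}\beta_{24}$ and $\beta_{14}\beta_{23}$, since each contains two of these monomials. It vanishes on all other monomials in the $\beta_{ij}$ for reasons of degree.

Let $z_{ij}\in\Sk(\dc K)$ be the trace of $(g_5+\zeta^2)g_i(g_5+\zeta)g_j$, expanded as a combination of loops. Then $z_{ij}$ maps to $a_ib_j$, and $\tau z_{ij}$ maps to $b_ia_j$. For $z=z_{13}z_{24}$, the element $z+\tau z$ maps to $a_1a_2b_3b_4+b_1b_2a_3a_4$, on which $\ell$ takes the value 1.
\end{proof}

\end{document}
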